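\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small eigenvalues of the unit area quantum sphere:\\ the exact tail of the spectral gap and the $c=1$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Laplace eigenvalues of the unit area sphere of Liouville quantum gravity, with parameter $\gamma\in(0,2)$ and matter central charge $\mathbf c<1$. We prove that the probability of $\{\lambda_1\le\eps\}$ is asymptotic to $C_\gamma\,\eps^2\exp(-2\pi(1-\mathbf c)/(3\eps))$ as $\eps\to0$, and give a formula for $C_\gamma$. On this event the area divides into two nearly equal parts, whose difference has Gaussian fluctuations. For every $k$ we also show that the probability of $\{\lambda_k\le\eps\}$ has exponential rate $\pi(1-\mathbf c)(k+1)^2/6$ in the scale $1/\eps$. The proofs sample marked points from the area measure in order to reduce the spectral problem to computations on a line or on a tree.
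\end{abstract}

\noindent\textbf{Keywords and phrases:} Liouville quantum gravity, Liouville Brownian motion, spectral gap, Gaussian multiplicative chaos.

\noindent\textbf{Mathematics Subject Classification.} 60D05, 60F10, 58J50, 81T40.

\section{Introduction}

\subsection{Motivation and background}

The unit area quantum sphere is the canonical random surface of genus zero in Liouville quantum gravity. It was constructed by Duplantier, Miller and Sheffield \cite{DMS} from a Bessel excursion, and by David, Kupiainen, Rhodes and Vargas \cite{DKRV} from the Liouville path integral. Aru, Huang and Sun \cite{AHS17} proved that the two constructions agree. The surface carries a natural diffusion, Liouville Brownian motion \cite{GRV,Ber15}, whose spectrum is discrete; see \cite{MRVZ,AK}.

Much of the work on this spectrum concerns high energies. Rhodes and Vargas \cite{RV14} computed the spectral dimension, Berestycki and Wong \cite{BW} proved a Weyl law, and Berestycki and Klein \cite{BK} studied the expansion of the heat trace; see the survey \cite{Ber25}. Simplicity and joint densities of eigenvalues are studied in \cite{Cai}. The recent preprint \cite{OAI} identifies the eigenvalues of the unit area sphere for $\gamma=\sqrt3$ as the limits of those of FK--Ising planar maps.

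We are concerned with the bottom of the spectrum, which governs relaxation to equilibrium. In one direction there are deterministic bounds. A Riemannian sphere of unit area satisfies $\lambda_1\le8\pi$ by Hersch's theorem \cite{Her}, and more generally $\lambda_k\le8\pi k$ \cite{KNPP}. In the other direction there is no deterministic bound, since the surface may have long thin necks. The basic question is then how likely the spectral gap is to be small. We know of no published result that determines this probability, even at the exponential scale, for any value of $\gamma$.

Necks have a long history in the physics of random surfaces. Cates \cite{Cat} argued that long thin spikes become favourable when the matter central charge exceeds $1$, so that the surface collapses to a branched polymer; see also \cite{Sei}. This threshold is called the $c=1$ barrier. Jain and Mathur \cite{JM} studied the ``baby universes'' that necks cut off. The same threshold appears in the convergence of the integral over moduli space in higher genus \cite{GuRV}. Our results show that the tail of each low eigenvalue measures exactly the distance to this barrier.

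\subsection{Statement of the results and strategy of proof}

Fix $\gamma\in(0,2)$ and put
\[
Q=\frac2\gamma+\frac\gamma2,\qquad a=Q-\gamma,\qquad \kappa=\frac{a^2}2,\qquad \mathbf c=25-6Q^2 .
\]
Thus $a^2=Q^2-4=(1-\mathbf c)/6$. Let $\bP$ be the law of the unit area quantum sphere and let $\mu$ be its area measure. We write $0=\lambda_0<\lambda_1\le\cdots$ for the eigenvalues of the form $\int|\nabla f|^2$ relative to $\int f^2d\mu$. They do not depend on the conformal embedding. In the convention where Brownian motion has generator $\frac12\Delta$, the eigenvalues are $\lambda_k/2$. Let $\phi$ be an eigenfunction for $\lambda_1$ of norm one in $L^2(\mu)$.

\begin{theorem}[Exact tail of the spectral gap]\label{thm:gap}
As $\eps\to0$,
\[
\bP(\lambda_1\le\eps)\sim C_\gamma\,\eps^2\exp\Big(-\frac{4\pi a^2}{\eps}\Big),
\qquad C_\gamma=\frac{4^{a/\gamma}J^2}{8\pi^2\gamma a^3R}\in(0,\infty),
\]
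where $R$ and $J$ are the expectations defined in \eqref{eq:R} and \eqref{eq:J}.

Conditionally on $\lambda_1\le\eps$, the variable $1/\lambda_2$ is tight as $\eps\to0$. Moreover $\eps^{-1/2}|\mu(\phi>0)-\mu(\phi<0)|$ converges in law to the absolute value of a centred Gaussian variable of variance $1/(8\pi a^2)$.
\end{theorem}

For pure gravity, $\gamma=\sqrt{8/3}$, the probability is asymptotic to a constant times $\eps^2e^{-2\pi/(3\eps)}$. For the higher eigenvalues we determine the exponential rate, but not the prefactor.

\begin{theorem}[Rate for every eigenvalue]\label{thm:all}
For every $k\ge1$,
\[
\lim_{\eps\to0}\eps\log\bP(\lambda_k\le\eps)=-\pi a^2(k+1)^2=-\frac{\pi}{6}(1-\mathbf c)(k+1)^2 .
\]
\end{theorem}

The norm of the heat semigroup on functions of mean zero is $e^{-t\lambda_1}$. Integration by parts and Laplace's method give the following consequence of Theorem \ref{thm:gap}.

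\begin{corollary}[Annealed relaxation]
Let $b=4\pi a^2$. Then $\bE[e^{\theta/\lambda_1}]<\infty$ if and only if $\theta\le b$, and
\[
\bE[e^{-t\lambda_1}]\sim\sqrt\pi\,C_\gamma\,b^{5/4}\,t^{-3/4}e^{-2\sqrt{bt}}\qquad(t\to\infty).
\]
\end{corollary}

In a fixed embedding the neck may lie anywhere and at any scale. We locate it by sampling points from $\mu$. Sending two such points to the ends of a cylinder, we show that a small gap forces the axial coordinate to have a large variance. This is an event about a drifted Brownian motion, and we prove that it is realized by two peaks of almost equal mass. On such configurations the Green operator is a bounded perturbation of a large operator of rank one, and the probability can be computed. For $\lambda_k$ we sample many points. Their mutual distances define a tree, which costs $\kappa$ per unit length, and an eigenvalue inequality for trees identifies the cheapest shape as a star with $k+1$ legs.

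Section \ref{sec:set} collects the analytic and probabilistic tools. Section \ref{sec:sphere} recalls the quantum sphere and gives the two sampling formulas that we use. Theorems \ref{thm:gap} and \ref{thm:all} are proved in Sections \ref{sec:gap} and \ref{sec:all}.

\section{General setting and preliminary estimates}\label{sec:set}

The constants $c,C>0$ may depend on $\gamma$ and may change from line to line. We write $\Lambda_k=2\pi/\lambda_k$ and $\tau=2\pi/\eps$, so that the events of interest are $\{\Lambda_k\ge\tau\}$.

\subsection{Analytic background}

\subsubsection{The Green form}

Let $|x-y|$ be the chordal distance on the unit sphere $\Sp$. Let $\mu$ be a probability measure of full support with $\sup_x\mu(B(x,r))\le Cr^\alpha$ for some $\alpha>0$. The quantum area measure almost surely has these properties. The numbers $\Lambda_1\ge\Lambda_2\ge\cdots$ are the eigenvalues of the form
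\begin{equation}\label{eq:green}
f\longmapsto\iint\log\frac1{|x-y|}\,f(x)f(y)\,\mu(dx)\mu(dy)
\end{equation}
on the space $L^2_0(\mu)$ of functions of mean zero. The eigenfunctions are continuous. Adding $g(x)+g(y)$ to the kernel does not change the form. On the cylinder $\R\times(\R/2\pi\mathbb Z)$, with coordinate $z=s+i\theta$, we may therefore use the kernel
\begin{equation}\label{eq:cyl}
-\tfrac12|s-s'|+H(z,z'),\qquad H(z,z')=-\log\big|1-e^{-|s-s'|+i(\theta-\theta')}\big| .
\end{equation}

For distinct $z_1,z_2\in\Sp$, let $\sigma=\sigma(z_1,z_2)$ be the standard deviation under $\mu$ of $\log(|z-z_1|/|z-z_2|)$. If $z_1,z_2$ are sent to the ends of the cylinder, this is the standard deviation of $s$. Let $D=D(z_1,z_2)$ be the maximum of $|\phi(z_1)-\phi(z_2)|$ over normalized eigenfunctions $\phi$ for $\Lambda_1$.

\begin{lemma}[Two points detect a small gap]\label{lem:detect}
We have $\sigma\ge\Lambda_1D$. If $\Lambda_1\ge\tau\ge1$, then for an absolute constant $c>0$,
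\[
\iint(\sigma-2\tau+1)_+^3\,\mu(dz_1)\mu(dz_2)\ge c .
\]
\end{lemma}

\begin{proof}
The eigenvalue equation gives
\begin{equation}\label{eq:diff}
\Lambda_1\big(\phi(z_2)-\phi(z_1)\big)=\int\log\frac{|z-z_1|}{|z-z_2|}\,\phi(z)\,\mu(dz).
\end{equation}
The first claim follows from the Cauchy--Schwarz inequality.

Let $f,f'$ be the values of $\phi$ at two independent samples from $\mu$. Put $d=|f-f'|$ and $y=(\tau(d-2)+1)_+$. It suffices to bound $\E y^3$ from below. Let $m=\E f_+=\E f_-\le1/2$.

Suppose $m\ge1/8$. The weight $w=f_+f'_-/m^2$ has mean one, and $\E[wd]=1/m\ge2$. Hence $\E[wy]\ge1$. Since $w\le16d^2\le16(2+y)^2$, we get $\E[y(2+y)^2]\ge1/16$, and so $\E y^3\ge c$.

Suppose $m<1/8$. Then $\E d\le4m<1/2$ and $\E d^2=2$, so $\E[d^2;d\ge3]\ge1/2$. On $\{d\ge3\}$ we have $y^3\ge4d^2/9$, which finishes the proof.
\end{proof}

\subsubsection{Measures with a large variance}

\begin{lemma}[Two heavy intervals]\label{lem:heavy}
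There are absolute constants $c,c_0,C>0$, with $C\sqrt{c_0}\le1$, such that the following holds for large $x$. Let $\mu$ be a probability measure on $\R$ with finite standard deviation $\sigma\ge x$. Then there are an integer $r\ge1$ and an interval of length one of values of $u$ for which, with $T=2x+r-4$,
\begin{gather}
\min\{\mu([u-3,u]),\ \mu([u+T,u+T+3])\}\ge cr^{-6},\label{eq:heavy1}\\
\Big|\log\frac{\mu(s>u+T/2+1)}{\mu(s<u+T/2)}\Big|\le C\sqrt{r/x}\qquad\text{if }r\le c_0x.\label{eq:heavy2}
\end{gather}
\end{lemma}

\begin{proof}
Let $s$ have law $\mu$, and assume $\E s=0$. Put $m=\E s_\pm\le\sigma/2$ and $t_\pm=\E[s_\pm^2]/m$. Then
\[
t_++t_-=\sigma^2/m=2x+r_0\qquad\text{with }r_0\ge0 .
\]
Let $y=(s-t_++1)_+$. Since $\E[s_+(s-t_++1)]=m$ and $s_+\le t_++y$, we have
\[
\E[y+y^2]\ge\frac m{t_++t_-}=\frac{\sigma^2}{(t_++t_-)^2}\ge(2+r_0)^{-2}.
\]
So for some integer $n_+\ge0$ the interval $I_+=[t_++n_+-1,t_++n_+]$ has mass at least $c(2+r_0)^{-2}(1+n_+)^{-4}$. The same argument on the left gives $n_-$ and $I_-=[-t_--n_-,-t_--n_-+1]$. Take $r=\lfloor r_0\rfloor+n_++n_-+1$. The distance between $I_-$ and $I_+$ lies in $[T+1,T+2)$. Hence \eqref{eq:heavy1} holds for $u\in[\max I_-,\max I_-+1]$.

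For $f=s/\sigma$ we have
\[
\E(|f|-1)^2=2\Big(1-\frac{2\sigma}{t_++t_-}\Big)\le\frac rx .
\]
As $\E f=0$, both $\P(f>1/2)$ and $\P(f<-1/2)$ equal $1/2+O(\sqrt{r/x})$. Likewise $t_\pm=\sigma(1+O(\sqrt{r/x}))$ when $r/x$ is small. If $c_0$ is small and $r\le c_0x$, it follows that $|u+T/2|\le\sigma/4$. This gives \eqref{eq:heavy2}.
\end{proof}

\subsubsection{Eigenvalues of trees}

The next lemma adapts to arbitrary masses the cutting argument that Friedlander \cite{Fri} used for metric graphs.

\begin{lemma}[Tree inequality]\label{lem:tree}
Let $\nu$ be a probability measure on a finite set. Consider a family of subsets $S$, any two of which are nested or disjoint, with weights $\ell_S\ge0$ of sum $\cL$. The $k$-th largest eigenvalue of the form $\sum_S\ell_S(\int_Sf\,d\nu)^2$ on $L^2_0(\nu)$ is at most $\cL/(k+1)^2$.
\end{lemma}

\begin{proof}
Put $n=k+1$, and suppose that the eigenvalue is $\Lambda>0$. Build the rooted metric tree with an edge of length $\ell_S$ for each $S$. Place each atom of $\nu$ at the lower end of the edge of the smallest set containing it, or at the root if there is no such set.

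Let $G$ be the operator of the form. For $f$ in the span of its first $k$ eigenvectors, let $g$ be the function on the tree with $\nu$-mean zero and slope $\int_Sf\,d\nu$ along the edge $S$. Then $g=Gf$ on the atoms, and $\int(g')^2=\langle f,Gf\rangle$. Adding the constants, we obtain a space of dimension $n$ on which
\begin{equation}\label{eq:tree}
\Lambda\int(g')^2\le\int g^2d\nu .
\end{equation}

Let $\omega$ be the average of $\nu$ and the normalized length measure. Choose a lowest point whose closed subtree of descendants has $\omega$-mass at least $1/n$, remove that subtree, and repeat. After at most $k$ steps, every component of the complement of the chosen points has $\omega$-mass at most $1/n$. A component of length $\ell$ and $\nu$-mass $m$ then satisfies $\ell m\le\cL/n^2$, by the arithmetic--geometric mean inequality.

Some nonzero $g$ in our space vanishes at all the chosen points. On each component $g^2\le\ell\int(g')^2$, the integral being over that component. Summing gives $\int g^2d\nu\le\cL n^{-2}\int(g')^2$. Compare this with \eqref{eq:tree}.
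\end{proof}

\subsection{Probabilistic background: multiplicative chaos and Bessel bridges}

\subsubsection{The lateral chaos}

Let $N$ be the Gaussian multiplicative chaos with parameter $\gamma$ of the centred Gaussian field of covariance $H$ on the cylinder. For $I\subset\R$ and a measure on the cylinder, we write $I$ for $I\times(\R/2\pi\mathbb Z)$. We use the standard moment estimates for chaos \cite{RVrev}. They include the bound $\E[N(B)^p]\le Cr^{(2+\gamma^2/2)p-\gamma^2p^2/2}$ for balls $B$ of radius $r\le1$ and $0<p<4/\gamma^2$. The exponent exceeds $2$ when $1<p<4/\gamma^2$.

\begin{itemize}
\item[(N1)] The law of $N$ is invariant under translations and reflections. The mass $N([0,1])$ has finite moments of every order in $(-\infty,4/\gamma^2)$.
\item[(N2)] The variables $U_u=\sup_z\int_{[u,u+1]}(1+\log_+\frac1{|z-z'|})N(dz')$ have finite mean. Indeed, by the bound above with $p>1$, the largest mass of a dyadic square of generation $j$ has an expectation that is exponentially small in $j$.
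\item[(N3)] As $\ell\to\infty$, the restrictions of $N$ to $\{s<0\}$ and $\{s>\ell\}$ become independent in total variation. Indeed, the Fourier modes of the field are independent stationary Ornstein--Uhlenbeck processes of rates $j\ge1$. By their Markov property, the squared Hellinger distance to the product law is at most $C\sum_je^{-2j\ell}$.
\end{itemize}

\subsubsection{Path decompositions}

All Bessel processes below have dimension three. Let $Y$ be Brownian motion with drift $-a$, started at $0$ and conditioned to stay negative. Put
\[
q_\ell(y)=\frac{y}{\sqrt{2\pi\ell^3}}\,e^{-y^2/(2\ell)}\one_{y>0}.
\]
The first two facts below are classical; see \cite{Wil,RY}.

\begin{itemize}
\item[(B1)] Brownian motion killed at $0$ has transition density at most $vv'T^{-3/2}$ from $v$ to $v'$ in time $T$. Its bridges are Bessel bridges. A Bessel bridge from $v$ to $v'$ is the norm of a three-dimensional Brownian bridge from a point of norm $v$ to a random point of norm $v'$.
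\item[(B2)] The time $\ell$ and the height $y$ of the maximum of $X_s=B_s-as$, $s\ge0$, have joint density $2a\,q_\ell(y)e^{-ay-\kappa\ell}$. Given $(\ell,y)$, the path $(y-X_{\ell-s})_{0\le s\le\ell}$ is a Bessel bridge from $0$ to $y$, and $X_{\ell+\cdot}-y$ is an independent copy of $Y$.
\item[(B3)] For Bessel bridges $W$ of length $T\to\infty$ with endpoints $O(\sqrt T)$, the variable $\sup_{s\le T/2}(s^{1/7}-W_s)$ is tight.
\end{itemize}
To see (B3), use the three-dimensional bridge in (B1). For $1\le j\le T/2$ it gives $\P(W_j\le3j^{1/7})\le Cj^{3/7-3/2}$, and the oscillation on $[j,j+1]$ exceeds $j^{1/7}$ with probability at most $C\exp(-cj^{2/7})$. Both bounds are summable.

\section{A review of the quantum sphere}\label{sec:sphere}

\subsection{The sphere with two marked points}

Given a continuous function $X$ on $\R$, write
\[
A=\int e^{\gamma X_s}N(dz),\qquad \mu=A^{-1}e^{\gamma X}N .
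\]
Let $(X_s)_{s\ge0}$ and $(X_{-s})_{s\ge0}$ be independent copies of $Y$, independent of $N$. The unit area quantum sphere, with marked points at the two ends of the cylinder, is obtained by weighting their law by $A^{2a/\gamma}/R$, where
\begin{equation}\label{eq:R}
R=\E[A^{2a/\gamma}]<\infty .
\end{equation}
This is the definition of \cite{DMS}, written from the maximum of the radial part; see \cite{AHS21}. Up to the normalization of $N$, the number $R$ is the unit volume reflection coefficient of \cite{KRV}. We use the following property from \cite[Appendix A]{DMS}.

\medskip\noindent\textbf{Resampling.} \emph{Under $\bP$, replacing the two marked points by two independent samples from $\mu$ does not change the law of the marked surface modulo conformal maps.}\medskip

To define $J$, keep $(X_s)_{s\ge0}$ as above, but let $(-X_{-s})_{s\ge0}$ be an independent Bessel process from $0$. Denote the resulting total mass by $Z$, and the normalized measure again by $\mu$. Set
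\begin{equation}\label{eq:J}
\Xi=\iint\log\frac1{|e^{-z}-e^{-z'}|}\,\mu(dz)\mu(dz'),\qquad J=\E\big[Z^{a/\gamma}e^{\kappa\Xi}\big].
\end{equation}
Both $Z$ and $\Xi$ are almost surely finite, by (N2) and the growth of the Bessel process. Finiteness of $J$ is proved in Proposition \ref{prop:exact}. The ratio $J^2/R$ does not depend on the normalization of $N$.

The next formula is a version of an identity of Ang, Holden and Sun \cite{AHS21}. We include the proof because we need the constant. Let $\vartheta_u$ be the shift of $(X,N)$ that brings $u$ to the origin.

\begin{prop}[Averaging over translations]\label{prop:palm}
Let $G(X,N)\ge0$ be unchanged when a constant is added to $X$. Then
\[
\bE\int_\R G\circ\vartheta_u\,du=\frac1{2a^2R}\,\E\big[A^{2a/\gamma}G\big],
\]
where on the right $X_s=B_s-a|s|$, for a two-sided Brownian motion $B$ independent of $N$.
\end{prop}

\begin{proof}
On the right, decompose $X$ at its global maximum, of time $u$ and height $y$. For $u>0$, (B2) gives the density $2a\,q_u(y)e^{-ay-\kappa u}(1-e^{-2ay})$. Subtracting $y$ from $X$ extracts a factor $e^{2ay}$ from $A^{2a/\gamma}$. The product of the two is
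\[
2a^2\cdot\frac{2\sinh(ay)}a\,q_u(y)e^{-\kappa u}.
\]
This is $2a^2$ times the density of $-Y_u$, because $-Y$ is the Doob transform of the Bessel process by $\sinh(ay)/(ay)$. Given $-Y_u=y$, the path $-Y$ before time $u$ is a Bessel bridge, and $Y$ after time $u$ is a drifted Brownian motion conditioned to stay negative. This is also the description of $X_{u-\cdot}-y$. After integration over $y$, the path seen from its maximum thus consists of two independent copies of $Y$. The case $u<0$ is symmetric, and $N$ is stationary.
\end{proof}

\subsection{The sphere with many marked points}

Let $h$ be the Gaussian free field of mean zero on the round sphere. Its covariance is $-\log|x-y|$ plus a constant. Let $M$ be its chaos with parameter $\gamma$. For distinct points $\mathbf z=(z_1,\dots,z_m)$ put
\[
M_{\mathbf z}(dx)=\prod_i|x-z_i|^{-\gamma^2}M(dx),\qquad Z_{\mathbf z}=M_{\mathbf z}(\Sp).
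\]
The mass $Z_{\mathbf z}$ has finite moments of every order less than $2a/\gamma$ \cite[Lemma 3.10]{DKRV}. Embed the quantum sphere so that three independent samples from its area measure sit at three fixed points $z_1,z_2,z_3$. By \cite[Theorem 1.1]{AHS17}, $\mu$ then has the law of $M_{\mathbf z}/Z_{\mathbf z}$, with $m=3$, under the probability weighted by $Z_{\mathbf z}^{2Q/\gamma-3}$. If $z_4,\dots,z_m$ are further independent samples from $\mu$, Girsanov's theorem gives, for $F\ge0$,
\begin{equation}\label{eq:many}
\bE[F(\mu,\mathbf z)]=c_m\int\prod_{i<j}|z_i-z_j|^{-\gamma^2}\,
\E\Big[Z_{\mathbf z}^{2Q/\gamma-m}F(M_{\mathbf z}/Z_{\mathbf z},\mathbf z)\Big]dz_4\cdots dz_m ,
\end{equation}
with $c_m\in(0,\infty)$.

In this embedding there is $\alpha>0$ such that
\begin{equation}\label{eq:holder}
\bP\Big(\sup_x\mu(B(x,r))>r^\alpha\Big)\le Cr^\alpha,\qquad 0<r<1 .
\end{equation}
Indeed, the weight has a moment of order greater than one and $Z_{\mathbf z}$ has all negative moments. So it suffices to prove such a bound for $M_{\mathbf z}$ under the unweighted law. For balls at distance at least $r^\eta$ from the three points, with $\eta$ small, use a union bound and a moment of order $p\in(1,4/\gamma^2)$. For the other balls use $\E[M_{\mathbf z}(B(z_i,r))^p]\le Cr^{\gamma ap-\gamma^2p^2/2}$, with $p$ small and $2r^\eta$ in place of $r$.

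\section{The tail of the spectral gap}\label{sec:gap}

In this section we work on the cylinder. Unless other points are specified, $\sigma$ and $D$ refer to its two ends. Put $\omega(x)=x^{-2}e^{-2\kappa x}$.

\subsection{Reduction to configurations with two peaks}

For $u<u'$ write
\[
T=u'-u,\quad w=\frac{u+u'}2,\quad d(s)=\min(|s-u|,|s-u'|),\quad p=\mu(s>w),\quad\rho=\log\frac p{1-p}.
\]
The \emph{profile} $\widehat X$ is the function equal to $X-X_u$ on $(-\infty,w]$ and to $X-X_{u'}$ on $(w,\infty)$. Let $Z_-$ and $Z_+$ be the masses of these two half-cylinders for $e^{\gamma\widehat X}N$. We call the pair $(u,u')$ \emph{$K$-regular} if
\begin{itemize}
\item[(i)] $\widehat X_s<0$ for $s\notin\{u,u'\}$, and $\widehat X_s\le K-d(s)^{1/8}$ for all $s$;
\item[(ii)] $U_{u+j}$ and $U_{u'+j}$ are at most $K(1+j^2)$ for all $j\in\mathbb Z$;
\item[(iii)] $e^{\gamma\widehat X}N$ gives mass at least $1/K$ to each of $[u-1,u+1]$ and $[u'-1,u'+1]$.
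\end{itemize}
We call it \emph{good} if in addition
\begin{itemize}
\item[(iv)] $|T-2x|\le K$ and $|\rho|\le K/\sqrt x$.
\end{itemize}
Let $\cG_{x,K}$ be the event that a good pair exists. For a good pair and $x$ large,
\begin{equation}\label{eq:good}
\begin{gathered}
|\log Z_\pm|+|X_u-X_{u'}|\le C_K,\qquad \mu(d\ge j)\le C_Ke^{-cj^{1/8}},\\
\sup_z\int|H(z,z')|\,\mu(dz')\le C_K .
\end{gathered}
\end{equation}
For large $x$ the good pair is unique. Indeed, the two peaks of another good pair have heights within $C_K$ of the global maximum. By (i) and (iv) they lie within bounded distance of $u$ and $u'$ respectively. The first part of (i) then forces equality.

\begin{prop}[A large variance produces two peaks]\label{prop:upper}
For large $x$ we have $\bP(\sigma\ge x)\le C\omega(x)$. For every fixed $L\ge0$,
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\ \omega(x)^{-1}\,\bP(\sigma\ge x-L,\ \cG_{x,K}^c)=0 .
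\]
\end{prop}

\begin{proof}
Since $\cG_{x-L,K}\subset\cG_{x,2K+2L}$ for large $x$, we may take $L=0$.

\emph{Step 1: removing the drift.} For $r\ge1$ let $T=2x+r-4$, and let $F_r$ be the event that \eqref{eq:heavy1} and \eqref{eq:heavy2} hold with $u=0$. Let $E$ be either the whole space or $\cG_{x,K}^c$. Lemma \ref{lem:heavy} and Proposition \ref{prop:palm} give
\[
\bP(\sigma\ge x,E)\le C\sum_{r\ge1}\E[A^{2a/\gamma};F_r\cap E].
\]
Put $\beta=2/\gamma^2-1/4$, so that $2\beta=2a/\gamma+1/2<4/\gamma^2$. Define
\[
V_-=\int_{[-3,0]}e^{\gamma X}dN,\qquad V_+=\int_{[T,T+3]}e^{\gamma(X-X_T)}dN,\qquad
\Phi=e^{\gamma X_T/4}(V_-V_+)^\beta A^{-1/2}.
\]
On $F_r$ we have $A^2\le Cr^{12}e^{\gamma X_T}V_-V_+$. Let $\P'$ be the law obtained by removing the drift of $X$ on $[0,T]$, so that $d\P/d\P'=e^{-aX_T-\kappa T}$. As $\gamma\beta-a=\gamma/4$,
\begin{equation}\label{eq:sumr}
\bP(\sigma\ge x,E)\le Ce^{-2\kappa x}\sum_{r\ge1}r^{12\beta}e^{-\kappa r}\,\E'[\Phi;F_r\cap E].
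\end{equation}

\emph{Step 2: the factor $T^{-3/2}$.} Let $\P_T^{v,v'}$ be the law under which $W=v-X$ is a Bessel bridge from $v$ to $v'$ on $[0,T]$. The increments outside $[0,T]$ and the measure $N$ keep their laws and stay independent. We claim that for large $T$ and every event $F$,
\begin{equation}\label{eq:bessel}
\E'[\Phi;F]\le CT^{-3/2}\int_0^\infty\!\!\int_0^\infty e^{-\gamma(v+v')/8}\,\P_T^{v,v'}(F)^{c}\,dv\,dv' .
\end{equation}
Insert $1=\int_0^\infty\one\{0<v-\max_{[0,T]}X\le1\}\,dv$ and condition on $v'=v-X_T$. By (B1), the left side is at most
\[
T^{-3/2}\iint vv'e^{-\gamma(v+v')/4}\,\E_T^{v,v'}\Big[(V_-V_+)^\beta\Big(\int e^{-\gamma W}dN\Big)^{-1/2};\ \min_{[0,T]}W\le1,\ F\Big]dv\,dv' .
\]
By (N1) and $2\beta<4/\gamma^2$, the variable $(V_-V_+)^\beta$ has a bounded moment of some order greater than one.

Suppose that $W$ first visits $[0,1]$ at a time $S\le T/2$. By the strong Markov property and (B1), its maximum on $[S,S+1]$ is at most $C(1+v'/T)$ plus a variable with uniformly Gaussian tails. Also $N([S,S+1])$ has the law of $N([0,1])$. If the first visit is after $T/2$, apply this argument to the reversed bridge. Hence, restricted to $\{\min_{[0,T]} W\le1\}$, each negative moment of $\int e^{-\gamma W}dN$ is at most $Ce^{C(v+v')/T}$. H\"older's inequality now proves \eqref{eq:bessel}.

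\emph{Step 3: the factor $x^{-1/2}$.} Suppose $r\le c_0x$. Let $\psi$ be zero up to $T/2$, equal to one after $T/2+1$, and linear in between. Under $\P'$ the increment $\xi=X_{T/2+1}-X_{T/2}$ has the standard Gaussian density $\mathfrak n$, and is independent of $X-\xi\psi$. Thus for $G\ge0$,
\[
\E'[G]=C\,\E'\Big[\one_{|\xi|\le1}\int_\R\mathfrak n(\xi+t)\,G(X+t\psi)\,dt\Big].
\]
We have $\Phi(X+t\psi)\le e^{\gamma|t|}\Phi(X)$. Adding $t\psi$ increases the logarithm in \eqref{eq:heavy2} by exactly $\gamma t$. So the values of $t$ for which $X+t\psi\in F_r$ lie in an interval of length $C\sqrt{r/x}$. Consequently
\begin{equation}\label{eq:ramp}
\E'[\Phi;F_r\cap E]\le C\sqrt{r/x}\ \E'\Big[\Phi\,\sup_te^{-|t|}\one_{F_r\cap E}(X+t\psi)\Big].
\end{equation}
For $r>c_0x$ this bound is trivial. By \eqref{eq:bessel}, its right side is at most $C\sqrt r\,x^{-2}$. With \eqref{eq:sumr}, this proves the first claim.

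\emph{Step 4: the good pair.} Take $E=\cG_{x,K}^c$. By dominated convergence in \eqref{eq:sumr}--\eqref{eq:ramp}, it suffices to show that for fixed $r,v,v',t_0$,
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\P_T^{v,v'}\big(X+t\psi\in F_r\setminus\cG_{x,K}\text{ for some }|t|\le t_0\big)=0 .
\]
Apply (B3) at both ends of the bridge, and use the drift outside $[0,T]$. This shows that $\sup_{s\in\R}(\operatorname{dist}(s,\{0,T\})^{1/7}-W_s)$ is tight. Let $u$ and $u'$ be the almost surely unique maximizers of $X$ on the two sides of $T/2$. Then $u$ and $u'-T$ are tight. With probability tending to one, they are also the maximizers of $X+t\psi$ for every $|t|\le t_0$, and (i) holds with a tight value of $K$.

Since $N$ is stationary and independent of $X$, (N2) shows that (ii) fails with probability at most $C/K$. Property (iii) follows from (N1) and the tightness of $W$ on bounded intervals around $0$ and $T$. Finally, when (i)--(iii) hold, the mass within bounded distance of $T/2$ is $O(e^{-cx^{1/8}})$. So \eqref{eq:heavy2} gives (iv).
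\end{proof}

Lemma \ref{lem:detect} and resampling show that for any event $F$ of the unmarked surface,
\begin{equation}\label{eq:transfer}
\bP(\Lambda_1\ge\tau,F)\le C\,\bE[(\sigma-2\tau+1)_+^3;F]
\le C\,\omega(2\tau)^{1/2}\,\bP(\sigma\ge2\tau-1,F)^{1/2}.
\end{equation}
The second step uses the Cauchy--Schwarz inequality and the first part of Proposition \ref{prop:upper}. In particular,
\begin{equation}\label{eq:order}
\bP(\Lambda_1\ge\tau)\le C\omega(2\tau).
\end{equation}

\subsection{The spectrum of a configuration with two peaks}

From now on $x=2\tau$, and we write $\cG_K=\cG_{2\tau,K}$. Let $\mu_-$ and $\mu_+$ be the normalized restrictions of $\mu$ to the two sides of $w$. Define
\[
\Xi_+=\iint\log\frac1{|e^{u'-z}-e^{u'-z'}|}\,d\mu_+d\mu_+,\qquad
\Xi_-=\iint\log\frac1{|e^{z-u}-e^{z'-u}|}\,d\mu_-d\mu_- ,
\]
and put $\phi_0=(\one_{s>w}-p)/\sqrt{p(1-p)}$.

\begin{lemma}[Perturbation of a rank one operator]\label{lem:spec}
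Fix $K$. Uniformly on $\cG_K$ as $\tau\to\infty$, and for a suitable sign of $\phi$,
\[
\Lambda_1=p(1-p)(T+\Xi_-+\Xi_+)+o(1),\qquad \Lambda_2\le C_K,\qquad
\|\phi-\phi_0\|_{L^2(\mu)}\le\frac{C_K}\tau,\qquad D\to2 .
\]
\end{lemma}

\begin{proof}
Translate so that $w=0$, and add $(|s|+|s'|)/2$ to the kernel \eqref{eq:cyl}. It becomes
\[
\frac T2\one_{ss'>0}+\Gamma(z,z'),\qquad \Gamma(z,z')=\Big(\min(|s|,|s'|)-\frac T2\Big)\one_{ss'>0}+H(z,z').
\]
On $L^2_0(\mu)$, the first term is $Tp(1-p)$ times the orthogonal projection onto $\phi_0$. The first part of $\Gamma$ is bounded in absolute value by $d(s)+d(s')$, so it has bounded Hilbert--Schmidt norm by \eqref{eq:good}. The kernel $H$ has bounded operator norm by \eqref{eq:good} and Schur's test. Thus $\|\Gamma\|\le C_K$.

The min--max principle gives $\Lambda_2\le C_K$. First order perturbation theory gives the estimate on $\phi$, together with
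\[
\Lambda_1=Tp(1-p)+\langle\phi_0,\Gamma\phi_0\rangle+O(1/\tau).
\]
Now $\phi_0\,\mu=\sqrt{p(1-p)}\,(\mu_+-\mu_-)$, and $\iint\Gamma\,d\mu_\pm d\mu_\pm=\Xi_\pm$. The cross term $\iint H\,d\mu_+d\mu_-$ tends to zero, by \eqref{eq:good} and the exponential decay of $H$ in $|s-s'|$. This proves the formula for $\Lambda_1$. Finally, \eqref{eq:diff} gives
\[
\Lambda_1D=\Big|\int s\,\phi\,d\mu\Big|=T\sqrt{p(1-p)}+O(1),
\]
and $p\to1/2$.
\end{proof}

\subsection{The contribution of configurations with two peaks}

Put $\zeta=\sqrt\tau\rho$, and let $\mathcal N$ be a centred Gaussian variable of variance $1/a^2$.

\begin{prop}[Exact asymptotics on the good event]\label{prop:exact}
We have $J<\infty$. Let $g\ge0$ be bounded and continuous, and put $I_K(\tau)=\bE[g(\zeta);\Lambda_1\ge\tau,\ \cG_K]$. Then
\[
\lim_{K\to\infty}\limsup_{\tau\to\infty}\big|\tau^2e^{4\kappa\tau}I_K(\tau)-c_*\E g(\mathcal N)\big|=0,
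\qquad c_*=\frac{4^{a/\gamma}J^2}{4\gamma a^3R}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an exact formula.} For large $\tau$ the good pair is unique. We may therefore apply Proposition \ref{prop:palm}, imposing the additional condition $|w|\le1/2$. By (i) and \eqref{eq:good}, the peaks $u=-\ell_-$ and $u'=\ell_+$ are then the maximizers of $X$ on the two sides of $0$. Here $\ell_\pm=T/2\pm w$. Write their heights as $X_u=y$ and $X_{u'}=y+\delta$. Then
\[
\rho=\gamma\delta+\log\frac{Z_+}{Z_-},\qquad
A^{2a/\gamma}e^{-a(2y+\delta)}=\Big(\frac{Z_-Z_+}{p(1-p)}\Big)^{a/\gamma}.
\]
Applying (B2) on both sides of $0$ gives
\begin{equation}\label{eq:exact}
I_K(\tau)=\frac2R\int dT\,e^{-\kappa T}\int_{-1/2}^{1/2}dw\int_0^\infty dy\int d\delta\ q_{\ell_-}(y)\,q_{\ell_+}(y+\delta)\ \E[\Psi],
\end{equation}
where
\[
\Psi=\Big(\frac{Z_-Z_+}{p(1-p)}\Big)^{a/\gamma}g(\zeta)\,\one\{\Lambda_1\ge\tau,\ (u,u')\text{ is good}\}.
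\]
In this expectation, the path seen from each peak is a copy of $Y$ in the outward direction. In the inward direction it is minus a Bessel bridge of length $\ell_\pm$ from $0$ to $y_\pm$, where $y_-=y$ and $y_+=y+\delta$. These four paths and $N$ are independent. We realize the bridges, for all values of the parameters at once, as
\begin{equation}\label{eq:couple}
\Big|\mathbf b^\pm_s+\frac s{\ell_\pm}\big(y_\pm\mathbf e-\mathbf b^\pm_{\ell_\pm}\big)\Big|,\qquad0\le s\le\ell_\pm,
\end{equation}
where $\mathbf b^\pm$ are independent three-dimensional Brownian motions and $\mathbf e$ is a unit vector. By \eqref{eq:good}, only values $|\delta|\le\delta_K$ contribute, for a constant $\delta_K$ that we may take as large as we wish.

\emph{Step 2: the integral over $\delta$.} Under \eqref{eq:couple}, changing $\delta$ by $\delta'$ changes $\widehat X_s$ by at most $C|\delta'|d(s)/\tau$ on $[u,u']$, and leaves it unchanged elsewhere. Suppose that the pair is $K$-regular for one value of $\delta\in[-\delta_K,\delta_K]$. Then (i)--(iii) show that $\log Z_\pm$ are Lipschitz functions of $\delta$ on this interval, with constant $C_K/\tau$. Hence $\delta\mapsto\zeta$ is increasing, and
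\begin{equation}\label{eq:jac}
d\delta=\frac{1+O(1/\tau)}{\gamma\sqrt\tau}\,d\zeta .
\end{equation}
For $\delta_K$ large, its range contains the interval $|\zeta|\le K/\sqrt2$ prescribed by (iv). In particular $\sqrt\tau\int\Psi\,d\delta\le C_K$ deterministically.

Put $T=4\tau+r$ and $y=\sqrt\tau\,\bar y$. For $|r|\le K$ and $|\delta|\le\delta_K$,
\[
\tau^{3/2}q_{\ell_-}(y)q_{\ell_+}(y+\delta)\,dy\le C_K(1+\bar y^2)e^{-c\bar y^2}d\bar y .
\]
The density on the left converges, uniformly in $\delta$, to $q_2(\bar y)^2$, whose integral is $1/(16\sqrt{2\pi})$. Thus the rescaled integrand in \eqref{eq:exact} is dominated for each fixed $K$.

\emph{Step 3: the limit.} Fix $r,w$ and $\bar y>0$. By \eqref{eq:couple}, the profiles around the two peaks converge locally uniformly, in probability and uniformly for bounded $\delta$. After reflecting the left one, the limits are independent copies of the path in \eqref{eq:J}. By (N3), the restrictions of $N$ within distance $\tau$ of $u$ and $u'$ can be coupled with independent copies, outside an event of probability $o(1)$.

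For $\delta=0$, the variable $\sup_s(\widehat X_s+d(s)^{1/7})$ is tight. On the first half of each bridge this is (B3). On the second half it follows from Brownian scaling, since a Bessel bridge from $0$ to $\bar y$ is positive after time $0$. For large $\tau$, the change caused by $|\delta|\le\delta_K$ is at most $d(s)^{1/7}/2$. Together with (N1) and (N2), this has two consequences:
\begin{itemize}
\item $(Z_-,\Xi_-)$ and $(Z_+,\Xi_+)$ converge in probability, uniformly for $|\delta|\le\delta_K$, to two independent copies of $(Z,\Xi)$;
\item the probability that $(u,u')$ is $K$-regular for every $|\delta|\le\delta_K$ tends to one as $\tau\to\infty$ and then $K\to\infty$.
\end{itemize}

Since $4p(1-p)=\cosh^{-2}(\rho/2)$, Lemma \ref{lem:spec} shows that for a good pair
\[
4(\Lambda_1-\tau)=r+\Xi_-+\Xi_+-\zeta^2+o(1).
\]
Insert this and \eqref{eq:jac} in \eqref{eq:exact}. The boundary of the limiting condition has zero Lebesgue measure in $\zeta$. For the upper bound, use the domination of Step 2 and drop the restrictions depending on $K$ after passing to the limit. For the lower bound, use the second consequence above and Fatou's lemma. As $K\to\infty$, both the upper and the lower limit of $\tau^2e^{4\kappa\tau}I_K(\tau)$ tend to
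\[
\frac2R\cdot\frac1{16\sqrt{2\pi}}\cdot\frac{4^{a/\gamma}}\gamma\,
\E\Big[(Z_-Z_+)^{a/\gamma}\iint_{\R^2}e^{-\kappa r}g(\zeta)\one\{r\ge\zeta^2-\Xi_--\Xi_+\}\,dr\,d\zeta\Big],
\]
where $(Z_\pm,\Xi_\pm)$ now denote the independent limits. The expectation equals
\[
\frac{J^2}\kappa\int g(\zeta)e^{-\kappa\zeta^2}d\zeta=J^2\sqrt\pi\,\kappa^{-3/2}\,\E g(\mathcal N).
\]
This gives the constant $c_*$. The lower bound did not assume that $J$ is finite. Taking $g=1$ and comparing with \eqref{eq:order} shows that it is.
\end{proof}

\subsection{Forgetting the marked points}

The event $\cG_K$ requires the marked points to lie on opposite sides of the neck. We now show that this accounts for one half of the probability.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $E=\{\Lambda_1\ge\tau\}$. Let $\cS_L$ be the event that $\Lambda_1$ is simple, that $\Lambda_2\le L$, and that both
\[
(\mu\otimes\mu)\big(D(z_1,z_2)\ge1\big)\qquad\text{and}\qquad(\mu\otimes\mu)\big(D(z_1,z_2)\ge2-L/\tau\big)
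\]
are within $1/L$ of $1/2$. This is an event of the unmarked surface.

On $\cG_K$, Lemma \ref{lem:spec} gives $\mu(|\phi-\phi_0|>L/(2\tau))\le C_K/L^2$. The two values of $\phi_0$ differ by at least $2$, and each is taken on a set of mass $1/2+o(1)$. Hence $\cG_K\subset\cS_L$ if $L$ is large in terms of $K$, and $\tau$ is large in terms of both. By \eqref{eq:transfer} and Proposition \ref{prop:upper},
\begin{equation}\label{eq:SL}
\lim_{L\to\infty}\limsup_{\tau\to\infty}\ \omega(2\tau)^{-1}\bP(E\setminus\cS_L)=0 .
\end{equation}

Let $g\ge0$ be even, bounded and continuous. Put
\[
\tilde\zeta=2\sqrt\tau\,\big(\mu(\phi>0)-\mu(\phi<0)\big),\qquad G=g(\tilde\zeta)\one_E .
\]
On $\cS_L$ the variable $G$ depends only on the unmarked surface. Resampling and \eqref{eq:order} show that each of
\[
\bE[G;\cS_L,\ D\ge1]\qquad\text{and}\qquad\bE[G;\cS_L,\ D\ge2-L/\tau]
\]
equals $\frac12\bE[G;\cS_L]+O(\omega(2\tau)/L)$.

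For every fixed $K$ and large $\tau$, Lemma \ref{lem:spec} gives $\cG_K\subset\{D\ge1\}$. In the other direction, on $E\cap\{D\ge2-L/\tau\}$ we have $\sigma\ge2\tau-L$ by Lemma \ref{lem:detect}. By Proposition \ref{prop:upper}, for fixed $L$ the part of this event outside $\cG_K$ is negligible on the scale $\omega(2\tau)$ as $K\to\infty$. These two inclusions and \eqref{eq:SL} yield
\[
\lim_{K\to\infty}\limsup_{\tau\to\infty}\ \omega(2\tau)^{-1}\big|\bE[G]-2\,\bE[G;\cG_K]\big|=0 .
\]
On $\cG_K$ the signs of $\phi$ and $\phi_0$ differ on a set of mass $O(\tau^{-2})$, so $\tilde\zeta=\zeta+o(1)$. Proposition \ref{prop:exact} therefore gives
\[
\tau^2e^{4\kappa\tau}\,\bE[g(\tilde\zeta);\Lambda_1\ge\tau]\longrightarrow2c_*\,\E g(\mathcal N).
\]
With $\tau=2\pi/\eps$, the choice $g=1$ gives the tail, and general $g$ gives the Gaussian limit. Tightness of $\Lambda_2$ under the conditional law follows from \eqref{eq:SL}.
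\end{proof}

\section{The higher eigenvalues}\label{sec:all}

Put $n=k+1$. Theorem \ref{thm:all} states that $\tau^{-1}\log\bP(\Lambda_k\ge\tau)\to-\kappa n^2$. We use the embedding in $\Sp$ with three fixed points.

\subsection{The tree spanned by sampled points}

Let $j_0=\lceil Q/\gamma\rceil\ge2$, fix $m\ge2j_0$, and sample $\mathbf z$ as in \eqref{eq:many}. Constants in this subsection may depend on $m$. At scale $s\ge0$, join two indices if the corresponding points are within distance $2e^{-s}$. Call the connected components \emph{clusters}.

For a cluster $S$ with $|S|\ge2$, let $\ell_S$ be the length of the interval of scales at which it is a cluster. Let $s_S=\sum_{S'\supseteq S}\ell_{S'}$ be the scale at which it splits into its children. Write $S\wedge S'$ for the smallest cluster containing $S$ and $S'$. For $i\ne j$ we have
\begin{equation}\label{eq:ultra}
\log\frac2{|z_i-z_j|}=s_{\{i\}\wedge\{j\}}+O(\log m).
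\end{equation}
Define
\[
\cL=\sum_{j_0\le|S|\le m-j_0}\ell_S .
\]
The following bound is a version, for a whole tree of collisions, of the fusion estimates for Liouville correlations in \cite{KRV}.

\begin{lemma}[Cost of a tree]\label{lem:cost}
We have $\limsup_{y\to\infty}y^{-1}\log\bP(\cL\ge y)\le-\kappa$.
\end{lemma}

\begin{proof}
Put $\chi(j)=\min\{(\gamma j-Q)_+,\ \gamma m-2Q\}$. For a cluster with $|S|\ge2$, let $\theta_S$ be $\chi(|S|)$ minus the sum of $\chi(|S'|)$ over its children $S'$. Then $\theta_S\ge0$. This is clear if at most one child has $\chi>0$. Otherwise the sum over the children is at most $\gamma|S|-2Q\le\chi(|S|)$. Since $\chi(1)=0$,
\begin{equation}\label{eq:theta}
\sum_{S'\subseteq S}\theta_{S'}=\chi(|S|),\qquad\sum_S\theta_S=\gamma m-2Q .
\end{equation}
Here and below, sums run over clusters with at least two elements.

Let $B_S$ be a ball of radius $e^{-s_S}$ centred at a point of $S$, and let $h_S$ be the average of $h$ on it. Then $\operatorname{Cov}(h_S,h_{S'})=s_{S\wedge S'}+O(1)$. Write $M(B_S)=e^{\gamma h_S-\gamma Qs_S}W_S$. After rescaling $B_S$ to unit size, the field $h-h_S$ has a logarithmic covariance up to a uniformly bounded error. By Kahane's inequality, every negative moment of $W_S$ is bounded uniformly in the centre and the radius.

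Bounding the singular factors from below on $B_S$ gives
\[
Z_{\mathbf z}\ge c\,W_S\exp\Big(\gamma h_S+\gamma\sum_{S'\supseteq S}(\gamma|S'|-Q)\ell_{S'}\Big).
\]
Use this in each factor of $Z_{\mathbf z}^{2Q/\gamma-m}=\prod_SZ_{\mathbf z}^{-\theta_S/\gamma}$. By \eqref{eq:theta}, the variance of $\sum\theta_Sh_S$ is $\sum\chi(|S|)^2\ell_S+O(1)$. Apply H\"older's inequality with an exponent close to one on the Gaussian factor. For every $\eta>0$ we obtain
\[
\E\big[Z_{\mathbf z}^{2Q/\gamma-m}\big]\le C_\eta\exp\sum_S\Big(\tfrac12\chi(|S|)^2-\chi(|S|)(\gamma|S|-Q)+\eta\Big)\ell_S .
\]
By \eqref{eq:ultra}, the product in \eqref{eq:many} is at most $C\exp\sum_S\gamma^2\binom{|S|}2\ell_S$.

Now fix the family of clusters and the integer parts of the $\ell_S$. The corresponding configurations $(z_4,\dots,z_m)$ have volume at most $C\exp(-2\sum_S(|S|-1)\ell_S)$. To see this, use a minimal spanning tree. It has $b-1$ edges of length $2e^{-s_S}$ for each cluster $S$ with $b$ children. Delete two edges of length at least $c$ so as to separate $z_1,z_2,z_3$, and integrate along the remaining edges.

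Multiply the three bounds. Apart from $\eta$, the coefficient of $\ell_S$ for $|S|=j$ is
\[
\gamma^2\binom j2-2(j-1)+\tfrac12\chi(j)^2-\chi(j)(\gamma j-Q)
=-\kappa+\tfrac12\big(\gamma j-Q-\chi(j)\big)^2 .
\]
This equals $-\kappa$ for $j_0\le j\le m-j_0$. It is negative for all $2\le j\le m-2$, because then $|\gamma j-Q-\chi(j)|<Q-\gamma$. A cluster with $j\ge m-1$ contains two of the fixed points, so its length $\ell_S$ is bounded. Summing over the integer parts and over the finitely many families gives $\bP(\cL\ge y)\le C_\eta e^{-(\kappa-2\eta)y}$ for small $\eta$.
\end{proof}

\subsection{The upper bound}

Choose $D_0$ with $\alpha D_0>\kappa n^2$, where $\alpha$ is as in \eqref{eq:holder}. Let $\Gamma(x,y)=\log(2/|x-y|)$ and $\Gamma_\tau=\min(\Gamma,D_0\tau)$. By \eqref{eq:holder} at dyadic radii, for large $\tau$ we have
\[
\sup_x\int(\Gamma-\Gamma_\tau)(x,y)\,\mu(dy)\le1
\]
outside an event of probability $Ce^{-\alpha D_0\tau}$. Suppose that this bound holds and that $\Lambda_k\ge\tau$. Then the form with kernel $\Gamma_\tau$ on $L^2_0(\mu)$ has $k$ orthonormal eigenfunctions $f_1,\dots,f_k$ with eigenvalues at least $\tau-1$. By the eigenvalue equation they have versions bounded by $4D_0$ everywhere.

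Let $\nu$ be the empirical measure of $z_1,\dots,z_m$. The functions $f_i$ and the kernel $\Gamma_\tau/\tau$ are bounded uniformly in $\mu$ and $\tau$. Hence the quantities
\[
\int f_i\,d\nu,\qquad\int f_if_j\,d\nu,\qquad\tau^{-1}\iint\Gamma_\tau(x,y)f_i(x)f_j(y)\,\nu(dx)\nu(dy)
\]
differ from their counterparts for $\mu$ by $O(m^{-1/2})$ in $L^2$, conditionally on $\mu$. Given $\eta>0$, we can therefore fix $m=m(D_0,k,\eta)\ge2j_0D_0/\eta$ with the following property. With conditional probability at least $1/2$, the $k$-th eigenvalue of $\Gamma_\tau$ on $L^2_0(\nu)$ is at least $(1-\eta)\tau$.

By \eqref{eq:ultra}, this form differs by $O(\log m)$ in operator norm from
\[
\int_0^{D_0\tau}\ \sum_{S\text{ cluster at scale }s}\Big(\int_Sf\,d\nu\Big)^2ds ,
\]
where singletons are now included. At each scale, the clusters with $|S|<j_0$ contribute at most $(j_0/m)\|f\|^2$, by the Cauchy--Schwarz inequality. There is at most one cluster with $|S|>m-j_0$, and it obeys the same bound because $f$ has mean zero. So for large $\tau$ the form
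\[
\sum_{j_0\le|S|\le m-j_0}\ell_S\Big(\int_Sf\,d\nu\Big)^2
\]
has $k$-th eigenvalue at least $(1-3\eta)\tau$. Lemma \ref{lem:tree} gives $\cL\ge(1-3\eta)n^2\tau$. We have shown that
\[
\bP(\Lambda_k\ge\tau)\le2\,\bP\big(\cL\ge(1-3\eta)n^2\tau\big)+Ce^{-\alpha D_0\tau}.
\]
Apply Lemma \ref{lem:cost} and let $\eta\to0$. This gives $\limsup\tau^{-1}\log\bP(\Lambda_k\ge\tau)\le-\kappa n^2$.

\subsection{The lower bound}

We build a star with $n$ legs of length $T$. Constants here may depend on $n$. Use \eqref{eq:many} with $m=n+3$, and restrict the sampled points to $n$ small, well separated discs away from $z_1,z_2,z_3$. Let $\P$ be the law under which these points are uniform in their discs and independent of $h$.

Let $s_i$ be minus the logarithm of the modulus of a stereographic coordinate centred at $z_{i+3}$. Scale these coordinates so that the sets $\{s_i\ge0\}$ are disjoint and avoid the other marked points. Circle averages of $h$ grow sublinearly, and the rescaled masses of annuli have bounded moments of orders $1$ and $-1$. Hence almost surely
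\begin{equation}\label{eq:lln}
\log M_{\mathbf z}(j\le s_i\le j+1)=-\gamma aj+o(j)\qquad(j\to\infty).
\end{equation}

Fix a small $\eta>0$. Let $G$ be the continuous function that vanishes on $(-\infty,0]$, has slope $a$ on $[0,T]$, has slope $a+1$ on $[T,(1+2\eta)T]$, and is constant afterwards. Let $\psi$ rise linearly from $0$ to $1$ on $[T,(1+\eta)T]$ and be constant on either side. For $t\in[-\eta^2T,\eta^2T]^n$, let $g_t$ be $\sum_i(G+t_i\psi)(s_i)$ minus its average on $\Sp$. This average is bounded. The Cameron--Martin norm satisfies
\[
\|g_t\|^2=\frac1{2\pi}\int|\nabla g_t|^2\le na^2T+C\eta T .
\]

Replace $h$ by $h+g_t$. By \eqref{eq:lln}, the mass of $\{s_i>(1+\eta)T\}$ becomes $e^{\gamma t_i}e^{2\gamma\eta T+o(T)}$. Apart from a bounded factor common to all $i$, the error does not depend on $t$. The rest of the sphere has mass at most $e^{\gamma(\eta+\eta^2)T+o(T)}$. We may therefore choose $t=o(T)$ so as to equalize the $n$ large masses. Let $F$ be the event
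\[
M_{\mathbf z}(s_i>T)\ge\frac{1-C\eta}n\,Z_{\mathbf z}\quad(1\le i\le n),\qquad|\log Z_{\mathbf z}|\le C\eta T .
\]
With probability tending to one, $h+g_t\in F$ for all $t$ in some cube of side $\eta$. By Fubini's theorem there is a deterministic $t$ with $\P(h+g_t\in F)\ge c_\eta T^{-n}$. The Cameron--Martin formula and H\"older's inequality then give
\[
\P(F)\ge\P(h+g_t\in F)^{1+1/\eta}\exp\Big(-\frac{1+\eta}2\|g_t\|^2\Big)\ge e^{-n\kappa T-C\eta T}
\]
for large $T$.

On $F$, consider the $n$ functions $\min\{(s_i/T)_+,1\}$. They have disjoint supports. Each has Dirichlet energy $2\pi/T$, and squared norm at least $(1-C\eta)/n$ for the normalized measure. By the min--max principle, $\Lambda_k\ge(1-C\eta)T/n$. Also, the weight in \eqref{eq:many} is at least $ce^{-C\eta T}$ on $F$. Taking $T=n\tau/(1-C\eta)$ and letting $\eta\to0$ gives
\[
\liminf_{\tau\to\infty}\tau^{-1}\log\bP(\Lambda_k\ge\tau)\ge-\kappa n^2 .
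\]
Together with the upper bound, this proves Theorem \ref{thm:all}.\qed

\end{document}
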